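\documentclass[11pt,reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\usepackage{amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\al}{{\alpha}}
\newcommand{\la}{{\lambda}}
\newcommand{\sa}{{\sigma}}
\newcommand{\de}{{\delta}}
\newcommand{\iy}{{\infty}}
\newcommand{\vep}{{\varepsilon}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Multivariate Approximation with Varying Weights]
{A Criterion for Multivariate Approximation by Homogeneous Polynomials
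and by Polynomials with Varying Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Varying weights, homogeneous polynomials, star-like surfaces,
extremal function, entire functions of exponential type}
\subjclass[2020]{41A10, 41A63, 32U35}

\begin{abstract}
We find a necessary and sufficient condition for the Weierstrass theorem for
homogeneous polynomials to hold on an arbitrary symmetric star-like surface
in $\R^d$. For every H\"older continuous weight $w$ on $\R^m$ we also describe
all functions vanishing at infinity that are uniform limits of weighted
polynomials $w^nP_n$. No convexity is assumed. The condition compares second
differences of $\log w$ with the growth of the weighted extremal function in
imaginary directions.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
The purpose of this paper is to decide which functions of several real
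variables are uniform limits of weighted polynomials $w^nP_n$, and on which
star-like surfaces homogeneous polynomials obey the Weierstrass theorem.
\vspace{.1in}\\
\textbf{Notation and Preliminaries.}
The letters $C,c$, with or without subscripts, stand for positive constants.
Those without subscripts may change from line to line.

Let $\PP_n$ be the space of polynomials in $m\ge1$ variables of total degree at
most $n$. Let $C_0(\R^m)$ be the space of real continuous functions vanishing at
infinity, $\|\cdot\|_\iy$ the uniform norm on $\R^m$, and $|\cdot|$ the standard
norm on $\CC^m$. We abbreviate ``plurisubharmonic'' to ``psh''.
A \emph{Euclidean norm} is a norm $\|\cdot\|$ on $\R^m$ that comes from an inner
product. It is extended to $\CC^m$ by $\|u+iv\|^2=\|u\|^2+\|v\|^2$, and it
defines the boxes
\[
\B(x,r):=\{x+u+iv:\ u,v\in\R^m,\ \|u\|\le r,\ \|v\|\le r\},\qquad x\in\R^m.
\]

A \emph{weight} is a function $w=e^{-Q}:\R^m\to[0,\iy)$, $w\not\equiv0$, for
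which $\tilde w(x):=(1+|x|^2)^{1/2}w(x)$ is bounded and uniformly continuous.
It is a \emph{H\"older weight} if $|\tilde w(x)-\tilde w(y)|\le C|x-y|^\al$ for
some $\al\in(0,1)$. For instance, $\exp(-|x|^\beta)$ is a H\"older weight for
each $\beta>0$.

A psh function $\psi$ on $\CC^m$ is \emph{admissible} if $\psi\le Q$ on $\R^m$
and $\psi(z)-\log(1+|z|)$ is bounded above. The upper envelope $V$ of all
admissible functions is the weighted extremal function (see
\cite[Appendix B]{ST1997}). By its definition,
\begin{equation}\label{E1.1}
|P(z)|\le\|w^nP\|_\iy\,e^{nV(z)},\qquad P\in\PP_n,\quad z\in\CC^m.
\end{equation}
For $x,v\in\R^m$ with $w(x)>0$ we put
\[
\Delta(x,v):=Q(x+v)-2Q(x)+Q(x-v),\qquad \Gamma(x,v):=V(x+iv)-Q(x).
\]

\begin{definition}\label{D1.1}
A weight $w$ is \emph{flat at} $x_0\in\R^m$ if there is $r>0$ such that
$w(x)>0$ for $|x-x_0|\le2r$ and the following conditions hold for
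$|x-x_0|\le r$ and $|u|,|v|\le r$:
\begin{enumerate}
\item[(a)] $\Gamma(x,v)>0$ for $v\ne0$;
\item[(b)] $\Gamma(x+\la u,\,\mu u+\nu v)\le C\,(\Gamma(x,u)+\Gamma(x,v))$
for all $\la,\mu,\nu\in[-1,1]$;
\item[(c)] $\Delta(x,v)/\Gamma(x,v)\to0$ as $v\to0$, uniformly in $x$.
\end{enumerate}
\end{definition}

Only the order of magnitude of $\Gamma$ matters here. For example, if
$c|v|\le\Gamma(x,v)\le C|v|$ for $x$ near $x_0$ and small $v$, then flatness
says exactly that $Q$ belongs to the little Zygmund class near $x_0$.
\vspace{.12in}\\
\textbf{Weierstrass Type Theorems.}
Let $A(w)$ be the set of all $f\in C_0(\R^m)$ such that
$\|w^nP_n-f\|_\iy\to0$ for some real $P_n\in\PP_n$, $n\in\N$, and let $Z(w)$ be
the set of common zeros of these functions. An argument of Kuijlaars
\cite{K1996} shows that $A(w)$ consists of all $f\in C_0(\R^m)$ vanishing on
$Z(w)$ (see Lemma \ref{L2.3}). So the problem is to find $Z(w)$.

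For $m=1$, Lubinsky and Saff \cite{LS1988} treated Freud weights, and Totik
\cite{T2000} treated all convex $Q$; see also \cite[Ch.~VI]{ST1997}. The general
univariate answer is due to Totik and Varj\'u \cite{TV2007}. Under mild
supplementary hypotheses, $x_0\notin Z(w)$ if and only if the equilibrium
measure is smooth near $x_0$, that is, short adjacent intervals of equal length
have asymptotically equal measure.

In several variables the problem has mostly been studied in homogeneous form.
Let $d=m+1$, and let $\rho$ be continuous on $\R^d$, positive away from the
origin, and such that $\rho(\la X)=|\la|\rho(X)$ for $\la\in\R$. Then
$S:=\{\rho=1\}$ is a \emph{symmetric star-like surface}. We call a real
$f\in C(S)$ \emph{approximable} if it is the uniform limit, as $n\to\iy$, of
sums of two homogeneous polynomials of degrees $n$ and $n+1$. For
$1\le j\le d$ and $x\in\R^m$ put
\begin{equation}\label{E1.2}
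X^{(j)}(x):=(x_1,\ldots,x_{j-1},1,x_j,\ldots,x_m),\qquad
w_j(x):=1/\rho\bigl(X^{(j)}(x)\bigr).
\end{equation}
Each $w_j$ is a weight. A homogeneous polynomial of degree $n$, evaluated at
the point $w_j(x)X^{(j)}(x)\in S$, has the form $w_j^n(x)P_n(x)$.

Kro\'o conjectured that every $f\in C(S)$ is approximable if $S$ is convex.
Benko and Kro\'o \cite{BK2009} and Varj\'u \cite{V2007} proved this for $d=2$.
Varj\'u \cite{V2007} proved it for polytopes, and Kro\'o and Szabados
\cite{KS2009} for smooth convex surfaces (see also Totik \cite{T2013}).
Recently Colbrook \cite{C2026} proved the conjecture for all convex surfaces.

Without convexity much less is known for $d\ge3$. Even for the $\ell_p$-sphere
with $0<p<1$, the description of approximable functions by Kro\'o and Szabados
\cite{KS2019} requires $p$ to be rational. The question of which functions are
approximable on which star-like surfaces is posed as the central problem of
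the survey \cite{K2023}. We know of no earlier multivariate counterpart of the
Totik--Varj\'u theorem.
\vspace{.12in}\\
\textbf{Main Results and Remarks.}
Our first theorem provides such a counterpart.

\begin{theorem}\label{T1.2}
Let $w$ be a H\"older weight on $\R^m$. Then $x_0\notin Z(w)$ if and only if $w$
is flat at $x_0$. Thus $f\in C_0(\R^m)$ is a uniform limit of weighted
polynomials $w^nP_n$ if and only if $w$ is flat at every point where $f\ne0$.
\end{theorem}

For the Weierstrass theorem on a whole surface, no regularity has to be assumed.

\begin{theorem}\label{T1.3}
Let $S$ be any symmetric star-like surface in $\R^d$, $d\ge2$.\\
(a) Every $f\in C(S)$ is approximable if and only if each of the weights
$w_1,\ldots,w_d$ is flat at every point of $\R^{d-1}$.\\
(b) Let $\rho$ be H\"older continuous on the unit sphere. Then $f\in C(S)$ is
approximable if and only if $f\bigl(\pm w_j(x)X^{(j)}(x)\bigr)=0$ whenever $w_j$
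is not flat at $x$.
\end{theorem}

Two corollaries show that the criterion can be checked without computing $V$.
The first removes the rationality assumption of \cite{KS2019}.

\begin{corollary}\label{C1.4}
Let $0<p<1$ and $S=\{X:\sum_{l=1}^d|X_l|^p=1\}$. Then $f\in C(S)$ is
approximable if and only if it vanishes wherever $X_1\cdots X_d=0$.
\end{corollary}

The second is Colbrook's theorem \cite{C2026}. We include a proof only to show
that it is a special case of Theorem \ref{T1.3}.

\begin{corollary}\label{C1.5}
If $\rho$ is a norm, then every $f\in C(S)$ is approximable.
\end{corollary}

\begin{remark}\label{R1.6}
For an arbitrary weight, each of the two conditions in Theorem \ref{T1.2} forces
$Q$ to be H\"older continuous near $x_0$ (see Lemma \ref{L2.4} and Step 2 in
Section \ref{S3}). So the H\"older hypothesis restricts $w$ only away from $x_0$,
which is why it is absent from Theorem \ref{T1.3}~(a). We do not describe $Z(w)$
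for weights that are merely continuous.
\end{remark}

\begin{remark}\label{R1.7}
Our use of entire functions parallels the method of Ganzburg \cite{G2021} (see also
\cite{G2008}), who found the asymptotics of sharp constants for exponential
weights on $\R$ from the following two facts. After a dilation by a suitable
number $b_n$, normalized weighted polynomials grow like entire functions of
exponential type $1$. Conversely, bounded entire functions of slightly smaller
type are reproduced by weighted polynomials with a rapidly decaying error.

Here $b_n$ is replaced by a Euclidean norm that depends on the point and on the
degree. Lemmas \ref{L2.4} and \ref{L2.5} are the counterparts of these two facts
for a flat weight. The harder half of Theorem \ref{T1.2} shows that
approximability itself forces such a rescaling to exist, although the norms may
become arbitrarily eccentric.

Several devices are borrowed. Berman and Ortega-Cerd\`a \cite{BO2018} cut
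off band-limited functions and corrected them to polynomials by
$\bar\partial$-estimates with the extremal function as a weight. Band-limited
functions also figure in \cite{C2026}. Comparing an envelope with its translates
goes back to Walsh \cite{W1968}. Repeated normalization by John ellipsoids is
familiar from Caffarelli's work \cite{C1990}.
\end{remark}

Section \ref{S2} collects the lemmas. Theorem \ref{T1.2} is proved in Section
\ref{S3}, and the remaining statements in Section \ref{S4}.

\section{Properties of Extremal Functions and Weighted Polynomials}\label{S2}
\noindent
In the first four lemmas $w$ is an arbitrary weight. We begin with basic
properties of $V$.

\begin{lemma}\label{L2.1}
(a) The function $V$ is psh and uniformly continuous on $\CC^m$,
$V(\bar z)=V(z)$, and $V(z)-\log(1+|z|)$ is bounded. For a H\"older weight with
exponent $\al$ we have $|V(z)-V(z')|\le C|z-z'|^\al$. If $w>0$ on $\R^m$, then
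\begin{equation}\label{E2.1}
\Gamma(x,v)\le\frac1\pi\int_0^\iy\frac{\Delta(x,sv)}{1+s^2}\,ds.
\end{equation}
(b) Let $G\subset\CC^m$ be bounded and open, and let $\psi$ be psh near
$\overline G$. If $\psi\le V$ on $\partial G$ and on $G\cap\R^m$, then
$\psi\le V$ on $G$.
\end{lemma}

\begin{proof}
(a) Let $\psi_0(z):=\frac12\log(1+|z|^2)$. The function $\psi_0-C$ is admissible
for large $C$. Since $Q$ is bounded on some real ball, which is not pluripolar,
all admissible functions are at most $\psi_0+C_1$ (see
\cite[Sect.~5.2]{K1991}). On $\R^m$ they are therefore at most
\[
Q_1:=\min\{Q,\psi_0+C_1\}=\psi_0-\log\max\{\tilde w,e^{-C_1}\}.
\]
The modulus of continuity $\omega$ of $Q_1$ satisfies $\omega(0+)=0$ and
$\omega(t)\le C+\log(1+t)$. For a H\"older weight, $\omega(t)\le Ct^\al$.

If $\psi$ is admissible, then $\tau\mapsto\psi(x+\tau v)$ is subharmonic and of
at most logarithmic growth. Hence it is dominated in the upper half-plane by a
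Poisson integral:
\[
\psi(x+iv)\le\frac1\pi\int_\R\frac{Q_1(x+sv)}{1+s^2}\,ds.
\]
This gives \eqref{E2.1}. It also gives $\psi(x+\zeta)\le Q_1(x)+\omega_1(|\zeta|)$
for $x\in\R^m$ and $\zeta\in\CC^m$, where
$\omega_1(t):=\omega(t)+\int_0^\iy\omega(st)(1+s^2)^{-1}ds$. So
$\psi(\cdot+\zeta)-\omega_1(|\zeta|)$ is admissible, and
$V(z+\zeta)\le V(z)+\omega_1(|\zeta|)$. The continuity statements follow, and a
continuous envelope of psh functions is psh. Finally, $\psi(\bar z)$ is
admissible together with $\psi(z)$.

(b) The function equal to $\max\{\psi,V\}$ on $G$ and to $V$ elsewhere is
admissible.
\end{proof}

Next come three local estimates. The third will be used repeatedly.

\begin{lemma}\label{L2.2}
Fix a Euclidean norm, a box $\B=\B(x,r)$, and $\kappa>0$.\\
(a) If $\psi$ is psh near $\B$, $\psi\le\kappa$ on $\B$, and $\psi\le0$ on
$\B\cap\R^m$, then $\psi(x+iv)\le2\kappa\|v\|/r$ for $\|v\|\le r$.\\
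(b) If $g$ is pluriharmonic and $|g|\le1$ on the closed ball of radius $r$ about
$z\in\CC^m$, then $|g(z+\zeta)-g(z)|\le2\|\zeta\|/r$ for $\|\zeta\|\le r$.\\
(c) Let $D=\tau V-H$, where $\tau>0$, $H$ is psh on $\CC^m$, and $e^H$ is
continuous. Suppose that $D\ge0$ on $\B$ and that $\|\im z\|\le r/2$ on
$E:=\{z\in\B:D(z)\le1\}$. Let $\la\ge0$, and let $\psi$ be psh near $E$, with
\[
\psi\le\la D+\kappa\ \text{ on }E,\qquad \psi\le\la D\ \text{ on }E\cap\R^m.
\]
Then $\psi(z)\le(\la+2\kappa)D(z)$ for all $z\in E$ with $\re z=x$.
\end{lemma}

\begin{proof}
For (a), restrict $\psi$ to the line $x+\CC v$. In the upper unit half-disc the
harmonic measure of the arc at the point $is$ is $(4/\pi)\arctan s\le2s$.
Statement (b) follows from the estimate
$|g(\tau)-g(0)|\le(4/\pi)\arcsin|\tau|$ for a harmonic function bounded by $1$
in the unit disc.

For (c), let $b(x+u+iv):=(\|u\|^2-\|v\|^2)/r^2$, which is pluriharmonic. Let $G$
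be the set of interior points of $\B$ where $D<1$. We have $b\ge-1/4$ on $E$ and
$b\ge0$ on $\R^m$. At a point of $\partial G$, either $D=1$, or $\|u\|=r$ and
hence $b\ge3/4$. Therefore
\[
\psi-\tfrac43\kappa b\le(\la+2\kappa)D
\]
on $\partial G$ and on $G\cap\R^m$. By Lemma \ref{L2.1}~(b), applied to
$\tau^{-1}\bigl(H+(\psi-\frac43\kappa b)/(\la+2\kappa)\bigr)$, this inequality
holds on $G$. It remains to note that $b\le0$ for $u=0$, and that the claim is
trivial where $D=1$.
\end{proof}

Part (a) of the next lemma is proved as in \cite{K1996}.

\begin{lemma}\label{L2.3}
(a) We have $A(w)=\{f\in C_0(\R^m):f=0\text{ on }Z(w)\}$, and $w>0$ outside
$Z(w)$. The set $A(w)$ does not change if only even $n$ are used in its
definition.\\
(b) Let $P_n\in\PP_n$ and $\|w^nP_n-g\|_\iy\to0$ along a sequence of degrees,
where $\supp g$ is compact and disjoint from $Z(w)$. Then $P_ne^{-nV}\to0$ along
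this sequence, locally uniformly in $\CC^m\setminus\supp g$.
\end{lemma}

\begin{proof}
(a) Define $A'$ and $Z'$ like $A(w)$ and $Z(w)$, using only even $n$. Clearly
$w>0$ outside $Z'$. The space $A'$ is closed. It is an algebra, since a large
even number is a sum of two large even numbers. It is invariant under
multiplication by the bounded functions $w^2(x)(x_l-a)$, $a\in\R$, so it
separates the points of $\R^m\setminus Z'$. By the Stone--Weierstrass theorem,
$A'=C_0(\R^m\setminus Z')$. If $f\in A'$ has compact support in
$\R^m\setminus Z'$, then $f/w\in A'$, and multiplication by $w$ gives
approximants to $f$ for odd $n$. As $A(w)$ is closed, $A(w)=A'$.

(b) Let $z^{(n)}\to z\notin\supp g$. The functions
$g_l(x):=g(x)(x_l-\bar z_l)/(w(x)|x-z|^2)$, extended by zero outside $\supp g$,
belong to $A(w)+iA(w)$. Choose $P_{l,n}\in\PP_{n-1}$ with
$\|w^{n-1}P_{l,n}-g_l\|_\iy\to0$, and put
$P_n^*(x):=\sum_{l=1}^m(x_l-z_l^{(n)})P_{l,n}(x)$. Then
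$\|w^n(P_n-P_n^*)\|_\iy\to0$ and $P_n^*(z^{(n)})=0$. Now apply \eqref{E1.1} to
$P_n-P_n^*$ at $z^{(n)}$.
\end{proof}

For a flat weight, the rescaled extremal function has the growth of the
logarithm of an entire function of exponential type.

\begin{lemma}\label{L2.4}
Let $w$ be flat at $x_0$. There are a closed ball $U\subset\R^m$ centered at
$x_0$, on which $V=Q$, and a constant $C_0\ge1$ with the following property.
For each $M\ge2$ there exist $k_0\in\N$, numbers $\vep_k\downarrow0$, Euclidean
norms $\|\cdot\|_{x,k}$, and real $\ell_{x,k}\in\PP_1$, where $x\in U$ and
$k\ge k_0$, such that $\phi_{x,k}:=M^k(V-\re\ell_{x,k})$ satisfies
\begin{equation}\label{E2.2}
C_0^{-1}\|v\|_{x,k}-\vep_k\le\phi_{x,k}(x+u+iv)\le C_0\|v\|_{x,k}+\vep_k
\end{equation}
for $\|u\|_{x,k},\|v\|_{x,k}\le1$, and
\begin{equation}\label{E2.3}
C_0^{-1}M\|\cdot\|_{x,k}\le\|\cdot\|_{y,k+1}\le C_0M\|\cdot\|_{x,k},
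\qquad y\in U,\quad\|y-x\|_{x,k}\le1.
\end{equation}
For fixed $k$ these norms are equivalent to $|\cdot|$ uniformly in $x$.
Moreover, $Q$ is H\"older continuous of order $1/2$ near $x_0$.
\end{lemma}

\begin{proof}
In this proof (a), (b), (c) refer to Definition \ref{D1.1}. Letting $v\to0$ in
(a), we get $V(x)=Q(x)$ for $|x-x_0|\le r$. Put $U:=\{|x-x_0|\le r/2\}$ and
$t:=M^{-k}$. The symbol $o(1)$ refers to $t\to0$ and is uniform in $x\in U$.
Until the last paragraph the constants do not depend on $M$.

The set $Y:=\{|v|\le r:\Gamma(x,v)\le t\}$ contains a ball about $0$ whose
radius depends only on $t$. By (a), its diameter is $o(1)$. Among all
$m\times m$ matrices with columns in $Y$, let $T$ have the largest $|\det T|$.
By Cramer's rule, $Y\subset T[-1,1]^m$. Repeated use of (b) with $\la=0$,
followed by one use with $\la=1$, gives
\[
0\le\Gamma(x+Tu,Tv)\le Ct,\qquad |u|,|v|\le2\sqrt m.
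\]
By (c), the second differences of $u\mapsto Q(x+Tu)$ in the unit ball are
$o(1)t$. Whitney's inequality (see \cite{BK2000}) states that a continuous
function on a ball with second differences at most $\vep$ in modulus lies
within $C(m)\vep$ of an affine function. Thus there is a real $\ell\in\PP_1$
such that the psh function $\phi(\zeta):=t^{-1}(V-\re\ell)(x+T\zeta)$ satisfies
\[
|\phi(u+iv)-t^{-1}\Gamma(x+Tu,Tv)|\le\vep=o(1),\qquad|u|,|v|\le1.
\]
By Lemma \ref{L2.2}~(a),
\begin{equation}\label{E2.4}
\phi(u+iv)\le C|v|+\vep,\qquad|u|,|v|\le1/2.
\end{equation}

For a lower bound, let $y=x+Tu$ and $|v|=2\sqrt m$. Then $Tv\notin Y$, so (b) at
the point $y$ gives
\[
t<\Gamma(x,Tv)\le C\bigl(\Gamma(y,Tu)+\Gamma(y,Tv)\bigr).
\]
By \eqref{E2.4}, there is $a\in(0,1/2)$ such that $C\Gamma(y,Tu)\le t/2$ for
$|u|\le a$ and small $t$. Hence $\Gamma(y,Tv)\ge ct$. Using (b) with $\la=0$ a
bounded number of times, we obtain
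\[
\Gamma(x+Tu,Tv)\ge c_2t,\qquad|u|\le a,\quad a/4\le|v|\le1.
\]
Now apply Lemma \ref{L2.2}~(c), in the coordinates $\zeta$, to
$D=2(\phi+\vep)/c_2$ and $\psi=|\im\zeta|$, with $\la=0$, $\kappa=1$, and boxes
of radius $a/2$. It gives $\phi(u+iv)\ge c_2|v|/4-\vep$ for $|u|,|v|\le a/2$;
where $D>1$ this is trivial. So \eqref{E2.2} holds with some constant $C_2$ in
place of $C_0$, for the norm $\|h\|_{x,k}:=2|T^{-1}h|/a$.

To prove \eqref{E2.3}, normalize $v$ so that the larger of
$s:=M\|v\|_{x,k}$ and $s':=\|v\|_{y,k+1}$ equals $1$. By \eqref{E2.2} at $(x,k)$
and at $(y,k+1)$, the number $M^{k+1}\Gamma(y,v)$ lies within $2M\vep_k$ of both
intervals $[s/C_2,C_2s]$ and $[s'/C_2,C_2s']$. For large $k$ it follows that
$\min\{s,s'\}\ge1/(2C_2^2)$. We take $C_0:=2C_2^2$.

Finally, let $M\ge C_0$. Then $\|v\|_{x,k}\le CM^{2k}|v|$ by \eqref{E2.3}, and
\eqref{E2.2} gives $|\Delta(x,v)|\le C|v|^{1/2}$ for $x\in U$ and small $v$. By
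Marchaud's inequality, $Q$ is H\"older continuous of order $1/2$ near $x_0$.
\end{proof}

We now turn entire functions of exponential type into well localized weighted
polynomials. Let $w$ be a H\"older weight that is flat at $x_0$, and take $U$
and $C_0$ from Lemma \ref{L2.4}. For large $R$ put
\[
\Theta_R(\zeta):=\gamma_R\prod_{l=1}^m
\left(\frac{\sin\zeta_l}{\zeta_l}\right)^{2N},\qquad
N:=\left\lfloor\frac{R}{2\sqrt m\,C_0}\right\rfloor,
\]
where $\gamma_R\le CN^{m/2}$ makes the integral over $\R^m$ equal to $1$. These
functions form an approximate identity as $R\to\iy$. The quantity
$e^{-|\im\tau|}|\sin\tau/\tau|$ is less than $1$ for $\tau\ne0$ and tends to $0$
at infinity. So there is $c_1=c_1(m,C_0)\in(0,1)$ such that for large $R$,
\begin{equation}\label{E2.5}
|\Theta_R(\zeta)|\le\exp\left(R|\im\zeta|/C_0-3c_1R\right),\qquad|\zeta|\ge1/8.
\end{equation}

Put $K:=8C_0^3$, and apply Lemma \ref{L2.4} with $M:=\max\{K^2,3C_0/c_1\}$. Let
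$U'$ be the closed ball concentric with $U$ of half the radius, and let
\[
B_{x,j}:=\{z\in\CC^m:\|z-x\|_{x,j}<1\}.
\]
By \eqref{E2.3}, $\overline B_{x,j+1}\subset B_{x,j}$, and these balls shrink to
$x$ uniformly. We increase $k_0$ so that $\vep_{k_0}\le1/(2M)$ and
$B_{x,k_0}\cap\R^m\subset U$ for $x\in U'$. Next we choose $k=k(n)\to\iy$ so
that
\begin{equation}\label{E2.6}
R:=nM^{-k}\to\iy,\qquad R\vep_k\to0,\qquad n\to\iy.
\end{equation}
This is achieved by letting $\log_Mn-k$ tend to infinity slowly enough. Let
$j(x,y)$ be the largest $j\in[k_0,k]$ with $y\in B_{x,j}$, and let
$j(x,y):=k_0-1$ if there is none.

\begin{lemma}\label{L2.5}
For each $b>0$ there are numbers $\de_n\to0$ with the following property. Let
$n$ be large and $x\in U'$. Let $\chi:\R^m\to[0,1]$ vanish for
$\|y-x\|_{x,k}\ge1/8$ and have Lipschitz constant at most $b$ with respect to
$\|\cdot\|_{x,k}$. Then there is a real $P\in\PP_n$ such that
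\begin{equation}\label{E2.7}
\left|e^{-nV(y)}P(y)-\chi(y)\right|\le\de_nM^{-3m(k-j(x,y))},\qquad y\in\R^m.
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $x$. We first lower $V$ away from $x$ while keeping it
psh. For $k_0\le j\le k$ and $z=x+u+iv$, let
\[
\beta_j(z):=\phi_j(z)+\frac{\|u\|_j^2-\|v\|_j^2}{2C_0}+\frac1M.
\]
By \eqref{E2.2}, on $\overline B_j$ we have
\begin{equation}\label{E2.8}
\frac{\|z-x\|_j^2}{2C_0}+\frac1{2M}\le\beta_j(z)\le2C_0\|z-x\|_j+\frac2M.
\end{equation}
Put $\sa_j:=c_1(4C_0)^{-1}K^{j-k}M^{-j}$, which decreases in $j$, and define
\[
\eta(z):=\min\left(\{\sa_{k_0}/(2M)\}\cup
\{\sa_j\beta_j(z):k_0\le j\le k,\ z\in B_j\}\right).
\]
On $\partial B_{j+1}$, \eqref{E2.3} and \eqref{E2.8} give $\beta_j\le4C_0^2/M$
and $\beta_{j+1}>1/(2C_0)$. Hence $\sa_{j+1}\beta_{j+1}>\sa_j\beta_j$ there.
Also $\beta_{k_0}>1/(2M)$ on $\partial B_{k_0}$. Each $V-\sa_j\beta_j$ is psh,
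because $\sa_jM^j\le1$. So $V-\eta$ is locally a maximum of continuous psh
functions, and it is psh on $\CC^m$. By \eqref{E2.8},
\begin{equation}\label{E2.9}
n\eta\le c_1R\ \text{ on }B_k,\qquad
\eta\ge\sa_j/(2M)\ \text{ outside }B_{j+1}.
\end{equation}
For $j\ge k$ the second inequality holds everywhere.

Choose real affine coordinates $\zeta$ in which $x$ is the origin and
$\|\cdot\|_k$ is the standard norm. The convolution $F:=\chi*\Theta_R$ is an
entire function of exponential type, and $\|F-\chi\|_\iy\to0$ at a rate
independent of $x$ and $\chi$. Put $\varphi:=(n-2)(V-\eta)$. By \eqref{E2.2},
\eqref{E2.5}, \eqref{E2.6}, and \eqref{E2.9},
\begin{equation}\label{E2.10}
\left|Fe^{n\ell_k}\right|e^{-\varphi}\le C|F|e^{-R\phi_k+n\eta}\le Ce^{-2c_1R},
\qquad1/4\le|\zeta|<1.
\end{equation}
Let $\xi$ be a fixed smooth function of $\zeta$ with compact support in the open
unit ball and with $\xi=1$ for $|\zeta|\le1/2$. By H\"ormander's theorem
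\cite[Theorem 4.4.2]{H1990}, for a psh $\varphi$ and a $\bar\partial$-closed
$(0,1)$-form $g$, the equation $\bar\partial h=g$ has a solution with
\[
\int_{\CC^m}|h|^2e^{-2\varphi}(1+|\zeta|^2)^{-2}
\le\int_{\CC^m}|g|^2e^{-2\varphi},
\]
provided the right side is finite. Take $g:=Fe^{n\ell_k}\bar\partial\xi$. Then
$P:=\xi Fe^{n\ell_k}-h$ is entire, and \eqref{E2.10} gives
\begin{equation}\label{E2.11}
\int_{\CC^m}\frac{|h|^2e^{-2\varphi}}{(1+|\zeta|^2)^2}
+\int_{|\zeta|\ge1/4}\frac{|P|^2e^{-2\varphi}}{(1+|\zeta|^2)^2}\le Ce^{-4c_1R}.
\end{equation}
In particular $|P|^2(1+|z|)^{-2n}$ is integrable, so $P\in\PP_n$.

Let $y\in\R^m$, and suppose first that $j:=j(x,y)\ge k_0$. Put $B':=B_{y,k+1}$.
By \eqref{E2.3},
\[
(M/C_0)^{k+1-j}\|\cdot\|_j\le\|\cdot\|_{y,k+1}\le(C_0M)^{k+1-j}\|\cdot\|_j.
\]
If $j=k$, then $|\zeta-\zeta(y)|<1/8$ on $B'$. If $j<k$, then
$\|z-x\|_{j+1}\ge1/2$ on $B'$, so $B'$ misses both $B_{j+2}$ and
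$\{|\zeta|<1/2\}$. In either case, on $B'$ we have
\[
(n-2)\eta\ge(n-2)\sa_{j+1}/(2M)\ge cR\,2^{k-j},\qquad|\zeta|\le C^{k-j+1}.
\]
The volume of $B'$ in the coordinates $\zeta$ is at least $C^{-(k-j+1)}$.
By \eqref{E2.2}, the oscillation of $n(V-\re\ell_{y,k+1})$ on $B'$ is at most
$3C_0R/M\le c_1R$.

Let $G:=h$ if $|\zeta(y)|\le3/8$, and $G:=P$ otherwise. Then $G$ is holomorphic
on $B'$ and is controlled there by \eqref{E2.11}. The mean value inequality for
$|G\exp(-(n-2)\ell_{y,k+1})|^2$ on $B'$ yields, for large $n$,
\[
e^{-nV(y)}|G(y)|\le C^{k-j+1}\exp\left(-c_1R-cR\,2^{k-j}\right)
\le e^{-c_1R}M^{-3m(k-j)}.
\]
If $|\zeta(y)|>3/8$, then $\chi(y)=0$ and \eqref{E2.7} follows. If
$|\zeta(y)|\le3/8$, we use in addition that
$e^{-nV}Fe^{n\ell_k}=Fe^{-R\phi_k}=\chi+o(1)$ at $y$, by \eqref{E2.2} and
\eqref{E2.6}.

Finally, let $y\notin B_{k_0}$. Here we use the ball
$\{|z-y|<n^{-1/\al}\}$, which misses $B_{k_0+1}$ for large $n$. By Lemma
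\ref{L2.1}~(a), the oscillation of $nV$ on this ball is bounded. Since
$K^{2k}\le M^k\le n$, on this ball we also have
\[
(n-2)\eta\ge cnK^{-k}\ge c\sqrt n,\qquad
1+|\zeta|^2\le Cn^4(1+|y|^2)\le Cn^4e^{2V(y)}.
\]
Its volume in the coordinates $\zeta$ is at least $cn^{-2m/\al}$. So the mean
value inequality and \eqref{E2.11} give
$e^{-nV(y)}|P(y)|\le n^Ce^{-c\sqrt n}=o(n^{-3m})$. This proves \eqref{E2.7}.
Replacing the coefficients of $P$ by their real parts completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1.2}}\label{S3}
\noindent
By Lemma \ref{L2.3}~(a), only the first assertion needs proof.
\vspace{.1in}\\
\textbf{Sufficiency.}
Let $w$ be flat at $x_0$, and keep the notation of Lemma \ref{L2.5}. Let
$f:\R^m\to[0,1]$ be a Lipschitz function supported in $U'$, with $f(x_0)=1$.
We show that $f\in A(w)$.

Applying \eqref{E2.3} twice, we see that the norms $\|\cdot\|_{x,j}$ and
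$\|\cdot\|_{y,j}$ differ by a factor of at most $C_0^2$ when $x\in U'$ and
$y\in B_{x,j}\cap\R^m$. Let $a:=1/(32C_0^4)$. Choose a maximal set
$\{x_\nu\}\subset U'$ for which the real ellipsoids
$\{\|y-x_\nu\|_{x_\nu,k}<a\}$ are pairwise disjoint. By maximality, each
$x\in U'$ satisfies $\|x-x_\nu\|_{x_\nu,k}\le a+C_0^4a\le1/16$ for some $\nu$.

If $y\in B_{x_\nu,j}$, then the $\nu$th ellipsoid contains a
$\|\cdot\|_{y,j}$-ball of radius $cM^{-2(k-j)}$ whose center is within $C_0^2$
of $y$ in that norm. Comparing volumes, we get
\begin{equation}\label{E3.1}
\#\{\nu:j(x_\nu,y)=j\}\le CM^{2m(k-j)},\qquad y\in\R^m,
\end{equation}
for $k_0\le j\le k$. This also holds for $j=k_0-1$, because each ellipsoid lies
in $U$ and contains a standard ball of radius $cM^{-2k}$.

Put
\[
\theta_\nu(y):=\max\{0,\tfrac18-\|y-x_\nu\|_{x_\nu,k}\},\qquad
\chi_\nu:=\frac{f\theta_\nu}{\max\{1/16,\sum_\mu\theta_\mu\}}.
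\]
Then $\sum_\nu\chi_\nu=f$. At each point only a bounded number of the
$\theta_\mu$ are nonzero, and the corresponding norms are comparable. So the
$\chi_\nu$ satisfy the hypotheses of Lemma \ref{L2.5} with $b$ independent of
$n$ and $\nu$. Let $P_n$ be the sum of the polynomials given by that lemma. By
\eqref{E2.7} and \eqref{E3.1},
\[
\left\|e^{-nV}P_n-f\right\|_\iy\le C\de_n\sum_{l\ge0}M^{-ml}\to0.
\]
Since $w=e^{-V}$ on $U$, while $w\le e^{-V}$ and $f=0$ outside $U$, we conclude
that $\|w^nP_n-f\|_\iy\to0$.
\vspace{.1in}\\
\textbf{Necessity.}
Let $x_0\notin Z(w)$. The symbols $M$, $k_0$, and $\vep_k$ now take new values.
Steps 1 and 2 are valid for every weight and every $\al\in(0,1)$. From Step 3
on, $\al$ is the H\"older exponent of $w$. Fix an integer $M$ such that
\begin{equation}\label{E3.2}
(16M)^\al\le M,\qquad M^{\al/2}\ge6,\qquad M\ge4m\cdot64^8.
\end{equation}

\emph{Step 1. A sequence of tubes.}
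By Lemma \ref{L2.3}~(a), there is $f\in A(w)$ with compact support outside
$Z(w)$ such that $0\le f\le1$ and $f(x)=1$ for $|x-x_0|\le2r_0$, where $r_0>0$.
Choose real $P_n\in\PP_n$ with $\|w^nP_n-f\|_\iy\to0$ and $\|w^nP_n\|_\iy\le1$.
By \eqref{E1.1}, $V=Q$ where $f=1$. Let $\B^*$ be the box $\B(x_0,r_0)$ for the
standard norm, and put
\[
D_k:=M^kV-\log|P_{M^k}|,\qquad\Omega_k:=\{z\in\B^*:D_k(z)\le1\}.
\]
The function $D_k:\CC^m\to[0,\iy]$ is continuous, satisfies
$D_k(\bar z)=D_k(z)$, and is psh where it is finite. The function
$g_k:=D_{k+1}-MD_k$ is pluriharmonic where both terms are finite.

Lemma \ref{L2.3}~(b) shows that $D_k\to\iy$ locally uniformly in
$\CC^m\setminus\R^m$. Applied to $P_{Mn}-P_n^M$ and $g=f-f^M$, it shows that
$e^{-D_{k+1}}-e^{-MD_k}\to0$ uniformly on $\B^*$. Hence there are $k_0$ and
numbers $\vep_k\downarrow0$ with $\vep_{k_0}\le1/(4M)$ such that for $k\ge k_0$,
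\begin{align}
D_k&\le\vep_k&&\text{on }\B^*\cap\R^m,\label{E3.3}\\
|g_k|&\le\vep_k&&\text{on }\{z\in\B^*:\min\{D_k(z),D_{k+1}(z)\}\le3\},
\label{E3.4}\\
|\im z|&\le r_0/40&&\text{on }\Omega_k.\label{E3.5}
\end{align}
In particular, $D_k\le2/M$ on $\Omega_{k+1}$, so the sets $\Omega_k$ decrease.
Our aim is to show that, along a sequence of indices with bounded gaps,
$\Omega_k$ is locally comparable to a tube over an ellipsoid.

\emph{Step 2. Estimates near real points.}
Fix any Euclidean norm, and suppose that $\B(y,r)\subset\Omega_k$, $k\ge k_0$.
We claim that
\begin{gather}
\B\left(y,r(16M)^{-j}\right)\subset\Omega_{k+j},\qquad j\ge0,\label{E3.6}\\
|D_k(y+\zeta)-D_k(y)|\le2M(\|\zeta\|/r)^\al,\qquad\|\zeta\|\le r.\label{E3.7}
\end{gather}
Lemma \ref{L2.2}~(a), applied to $D_k-\vep_k$ on boxes of radius $r/2$, gives
$D_k\le1/(2M)$ on $\B(y,r/(16M))$. By \eqref{E3.4}, $D_{k+1}\le1$ there, and
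\eqref{E3.6} follows by induction.

For $\zeta\ne0$ choose $l\ge0$ with
$(16M)^{-l-1}<\|\zeta\|/r\le(16M)^{-l}$, and write
\begin{equation}\label{E3.8}
D_k=M^{-l}D_{k+l}-\sum_{j=0}^{l-1}M^{-j-1}g_{k+j}.
\end{equation}
By \eqref{E3.4}, \eqref{E3.6}, and Lemma \ref{L2.2}~(b), the left side of
\eqref{E3.7} is at most
\[
M^{-l}+2\sum_{j<l}M^{-j-1}(16M)^{j-l}\le2M^{-l}.
\]
Together with \eqref{E3.2}, this proves \eqref{E3.7}. Taking $k=k_0$ and the
standard norm, we see in particular that $Q$ is H\"older continuous of order
$\al$ near $x_0$.

\emph{Step 3. Frames.}
Let $|x-x_0|\le r_0/4$, $k\ge k_0$, and $20\le\Lambda\le L$. We call a Euclidean
norm $\|\cdot\|$ a \emph{$(k,\Lambda,L)$-frame at $x$} if $\B(x,1)$ lies in the
interior of $\B^*$ and the following statements hold for $z\in\B(x,1)$:
\begin{enumerate}
\item[(F1)] if $z\in\Omega_k$, then $\|\im z\|\le1/20$;
\item[(F2)] if $\|\im z\|\le1/\Lambda$, then $z\in\Omega_k$;
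\item[(F3)] if $z\in\Omega_k$, $\zeta\in\CC^m$, and $\|\zeta\|\le1/L$, then
$D_k(z+\zeta)\le D_k(z)+(L\|\zeta\|)^\al$.
\end{enumerate}
The norm $2|\cdot|/r_0$ is a $(k_0,\Lambda,L)$-frame at $x$ for some $\Lambda$
and $L$ independent of $x$. Indeed, (F1) is \eqref{E3.5}, and (F2) follows from
\eqref{E3.3} by continuity. Property (F3) holds because $V$ is H\"older
continuous and $P_{M^{k_0}}$ has no zeros on the compact set $\Omega_{k_0}$.
These $\Lambda$ and $L$ may be huge compared with $1/\vep_{k_0}$. For this
reason, Steps 3 and 4 use no smallness of $\vep_k$ beyond $\vep_k\le1/(4M)$.

Fix a $(k,\Lambda,L)$-frame at $x$, and put
\[
E_j:=\Omega_{k+j}\cap\B\left(x,\tfrac12+2^{-j-2}\right),\qquad
t_j:=\Lambda^{-1}(16M)^{-j},\qquad j\ge0.
\]
We claim that every function $\psi$ which is psh near $E_0$, with $\psi\le1$ on
$E_0$ and $\psi\le0$ on $E_0\cap\R^m$, satisfies
\begin{equation}\label{E3.9}
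\psi\le(4/M)^j\quad\text{on }E_j.
\end{equation}
Suppose that this is known for some $j$ and all such $\psi$. By (F1) it applies
to $20\|\im z\|$, so $\|\im z\|\le2^{-j-4}$ on $E_j$. Therefore, for each
$z\in E_{j+1}$, Lemma \ref{L2.2}~(c) can be used with $D=D_{k+j}$ on the box
$\B(\re z,2^{-j-3})$. The corresponding set $E$ contains $z$ and lies in $E_j$.
With $\la=0$ we get $\psi(z)\le2(4/M)^jD_{k+j}(z)\le(4/M)^{j+1}$. This proves
\eqref{E3.9}.

Next define $L_0:=L$ and $L_{j+1}^\al:=6L_j^\al+2M^2t_j^{-\al}$. By
\eqref{E3.2},
\begin{equation}\label{E3.10}
1\le(L_jt_j)^\al\le M^{-\al j/2}L^\al+4M^2.
\end{equation}
We claim that
\begin{equation}\label{E3.11}
D_{k+j}(z+\zeta)\le D_{k+j}(z)+(L_j\|\zeta\|)^\al,\qquad
z\in E_j,\quad\|\zeta\|\le1/L_j.
\end{equation}
For $j=0$ this follows from (F3). Assume it for some $j$, let
$0<\|\zeta\|\le1/L_j$, and put
\[
\kappa:=(L_j\|\zeta\|)^\al,\qquad\kappa':=2M(\|\zeta\|/t_j)^\al,\qquad
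\psi:=D_{k+j}(\cdot+\zeta)-\kappa'.
\]
Then $\psi$ is psh near $E_j$, and $\psi\le D_{k+j}+\kappa$ on $E_j$. By (F2),
\eqref{E3.6}, and \eqref{E3.7}, we have $\psi\le D_{k+j}$ on $E_j\cap\R^m$. Let
$z\in E_{j+1}$. Lemma \ref{L2.2}~(c) with $\la=1$, on the same box as before,
and the bound $MD_{k+j}(z)\le2$ give
\[
MD_{k+j}(z+\zeta)\le MD_{k+j}(z)+4\kappa+M\kappa'.
\]
On the ball of radius $1/L_j$ about $z$ we have $D_{k+j}\le2$, and so
$|g_{k+j}|\le1$. By Lemma \ref{L2.2}~(b),
$g_{k+j}(z+\zeta)\le g_{k+j}(z)+2\kappa$. Adding the two inequalities, we obtain
\eqref{E3.11} for $j+1$.

\emph{Step 4. Improving a frame.}
In this step the constants $C$ depend only on $m$, $\al$, and $M$. Put
$a:=1/(2L)$, and let $J\ge1$ be the least integer with
\[
s:=(4/M)^J\le a^2/(16\sqrt m).
\]
Thus $L^2\le(M/4)^J\le CL^2$. We construct a $(k+J,\Lambda',L')$-frame
$\|\cdot\|'$ at $x$ such that
\begin{equation}\label{E3.12}
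\Lambda'^2L'\le C(\Lambda^2L)^{1/2},\qquad
t_J\|\cdot\|'\le\|\cdot\|\le\sqrt m\,s\,\|\cdot\|'.
\end{equation}

First we merge $D_k,\ldots,D_{k+J}$ into a single psh function. Let $O_j$ be the
set of interior points of $\B^*$ where $D_{k+j}<3$. By \eqref{E3.4} these open
sets decrease. For $z\in O_0$ put
\[
\Phi(z):=\max\left(\{0\}\cup
\{(2M)^{-j}(D_{k+j}(z)-1/M):0\le j\le J,\ z\in O_j\}\right).
\]
At a point of $O_0\cap\partial O_{j+1}$ we have $D_{k+j+1}=3$ and
$|MD_{k+j}-3|\le1/4$. So the point lies in $O_j$, and the $(j+1)$st expression
is strictly smaller than the $j$th one there. Hence $\Phi$ is continuous and psh
on $O_0$. Clearly $0\le\Phi\le3$, and $\Phi=0$ at real points by \eqref{E3.3}.
Moreover,
\begin{equation}\label{E3.13}
\Phi\ge\tfrac12(2M)^{-J}\quad\text{on }O_0\setminus\Omega_{k+J}.
\end{equation}
On $O_J$ this is immediate. On $O_j\setminus O_{j+1}$ with $j<J$ it follows from
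$D_{k+j}\ge2/M$.

Let $h\in\R^m$ and $\|h\|\le2a$. By (F3), $E_0+h\subset O_0$, so \eqref{E3.9}
applies to $\Phi(\cdot+h)/3$. Thus $\Phi(z+h)\le3s$ for $z\in E_J$. Let
\[
Y:=\{\im z:z\in E_J,\ \|\re z-x\|\le a\}.
\]
This set is compact and symmetric. It contains $\{\|v\|\le t_J\}$ by
\eqref{E3.6}, and it lies in $\{\|v\|\le s/20\}$ by \eqref{E3.9}. We have shown
that
\begin{equation}\label{E3.14}
\Phi(x+u+iv)\le3s,\qquad\|u\|\le a,\quad v\in Y.
\end{equation}

We pass to the convex hull of $Y$ by a local form of Bochner's tube argument.
Fix $u_0$ with $\|u_0\|\le a/2$. By (F2), the function
\[
F(u+iv):=\Phi(x+u+iv)-16a^{-2}\left(\|u-u_0\|^2-\|v\|^2\right)
\]
is defined and psh for $\|u\|\le a$, $\|v\|<s$. Put
$\mu(v):=\max_{\|u\|\le a}F(u+iv)$. Since $F(u+iv)<F(u_0+iv)$ for $\|u\|=a$, the
maximum is attained at an interior point. So at every point the continuous
function $\mu(\im z)$ is touched from below by a real translate of $F$. Hence it
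is psh, which means that $\mu$ is convex. By \eqref{E3.14},
$\mu\le3s+16s^2/a^2\le4s$ on $Y$. Consequently,
\begin{equation}\label{E3.15}
\Phi(x+u_0+iv)\le\mu(v)\le4s,\qquad\|u_0\|\le a/2,\quad v\in\conv Y.
\end{equation}

By John's theorem there is a Euclidean norm $\|\cdot\|'$ such that
\[
\{\|v\|'\le1/(20\sqrt m)\}\subset\conv Y\subset\{\|v\|'\le1/20\}.
\]
The second part of \eqref{E3.12} follows. Since $\sqrt m\,s\le a/4$, the unit
box about $x$ for the new norm lies in the old box $\B(x,a/4)$. So (F1) holds at
level $k+J$ by the definition of $Y$. By \eqref{E3.15} and Lemma
\ref{L2.2}~(a),
\[
\Phi(x+u+iv)\le160\sqrt m\,s\|v\|',\qquad
\|u\|'\le1,\quad\|v\|'\le1/(20\sqrt m).
\]
Comparing this with \eqref{E3.13}, we obtain (F2) with
$\Lambda':=400\sqrt m\,8^J$. By \eqref{E3.11}, (F3) holds with
$L':=\max\{\Lambda',\sqrt m\,sL_J\}$.

Since $M^J\ge L^2$, \eqref{E3.10} gives $L_J\le C/t_J$. Hence
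$L'\le C\Lambda\,64^J$, and by \eqref{E3.2},
\[
\Lambda'^2L'\le C\Lambda\,64^{2J}\le C\Lambda(M/4)^{J/4}\le C\Lambda L^{1/2}.
\]
This completes the proof of \eqref{E3.12}.

\emph{Step 5. Flatness.}
Start with the frame $2|\cdot|/r_0$ and repeat Step 4. We get frames
$\|\cdot\|_p$ at $x$, $p=0,1,\ldots$, of levels $k_0<k_1<\cdots$. By
\eqref{E3.12}, their parameters $\Lambda$ and $L$ are bounded by a number $L^*$
independent of $p$ and $x$. Hence the gaps $J_p:=k_{p+1}-k_p$ are bounded, and
\begin{equation}\label{E3.16}
c\,\|\cdot\|_{p+1}\le\|\cdot\|_p\le\sqrt m\,(4/M)^{J_p}\|\cdot\|_{p+1}.
\end{equation}
All estimates below are uniform for $|x-x_0|\le r_0/4$.

Put $\de:=1/(2L^*)$, $n_p:=M^{k_p}$, and $H_p:=V-D_{k_p}/n_p$. Let $\B_p(r)$ be
the box $\B(x,r)$ for $\|\cdot\|_p$. By (F2), $\B_p(2\de)\subset\Omega_{k_p}$,
and $H_p$ is pluriharmonic there. Let $\omega_p$ be the maximum over $\B_p(\de)$
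of the norm of the real Hessian of $n_pH_p$, measured in $\|\cdot\|_p$.

By \eqref{E3.4} and \eqref{E3.8}, we have
$n_{p+1}|H_{p+1}-H_p|\le C\vep_{k_p}$ on $\B_{p+1}(2\de)$. Interior estimates for
harmonic functions, \eqref{E3.16}, and \eqref{E3.2} now give
\[
\omega_{p+1}\le m(16/M)^{J_p}\omega_p+C\vep_{k_p}
\le\omega_p/2+C\vep_{k_p}.
\]
Since $\omega_0\le C$, it follows that $\omega_p\to0$.

As $H_p(\bar z)=H_p(z)$, the first-order Taylor polynomial of $H_p$ at $x$
depends only on $\re z$. So on $\B_p(\de)$ the function $n_pV$ is the sum of an
affine function of $\re z$, the function $D_{k_p}$, and a term that is $o(1)$ as
$p\to\iy$. On this box
\[
10\|\im z\|_p\le D_{k_p}(z)\le1.
\]
The lower bound comes from (F1) and Lemma \ref{L2.2}~(c), applied with
$\psi=20\|\im z\|_p$, $\la=0$, $\kappa=1$, and $r=1/8$. Using \eqref{E3.3}, we
obtain for $\|u\|_p,\|v\|_p\le\de$,
\begin{equation}\label{E3.17}
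10\|v\|_p-o(1)\le n_p\Gamma(x+u,v)\le1+o(1),\qquad n_p\Delta(x,v)=o(1).
\end{equation}

Now let $u,v\in\R^m$ be small and not both zero. Take the largest $p$ with
$\max\{\|u\|_p,\|v\|_p\}\le\de/2$. By \eqref{E3.16}, this maximum is at least
$c\de/2$, and $p\to\iy$ as $|u|+|v|\to0$. By \eqref{E3.17},
\[
n_p\bigl(\Gamma(x,u)+\Gamma(x,v)\bigr)\ge c,\qquad
n_p\Gamma(x+\la u,\mu u+\nu v)\le2,\qquad\la,\mu,\nu\in[-1,1].
\]
This is condition (b) of Definition \ref{D1.1}. Taking $u=v$ and using the last
relation in \eqref{E3.17}, we get (a) and (c). Thus $w$ is flat at $x_0$.
\hfill$\Box$

\section{Proofs of Theorem \ref{T1.3} and the Corollaries}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1.3}]
We first show that, for any $S$, a function $f\in C(S)$ is approximable if and
only if
\begin{equation}\label{E4.1}
f\bigl(\pm w_j(x)X^{(j)}(x)\bigr)=0,\qquad x\in Z(w_j),\quad1\le j\le d.
\end{equation}
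Let $f_e$ and $f_o$ be the even and odd parts of $f$. Approximability means that
$f_e$ is a limit of homogeneous polynomials along the even degrees, and $f_o$
along the odd degrees.

If this holds, then $X_j^2f_e$ and $X_jf_o$ are limits along the even degrees.
In the $j$th chart \eqref{E1.2} these functions belong to $C_0(\R^m)$. By Lemma
\ref{L2.3}~(a) they vanish on $Z(w_j)$, and \eqref{E4.1} follows.

Conversely, assume \eqref{E4.1}. In the $j$th chart, $X_j^2|X|^{-2}f_e$ and
$X_j^2|X|^{-2}f_o$ belong to $A(w_j)$. Homogenize their approximants for even and
odd $n$, respectively. The convergence is uniform on $S\cap\{X_j>0\}$, and hence
on $S$, by parity and continuity. Summing over $j$, we see that $f$ is
approximable.

If $\rho$ is H\"older continuous on the unit sphere, then all $w_j$ are H\"older
weights. So (b) follows from \eqref{E4.1} and Theorem \ref{T1.2}.

For (a), suppose either that all sets $Z(w_j)$ are empty or that all $w_j$ are
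flat everywhere. Then each $\log w_j$ is locally H\"older continuous of order
$1/2$, by Step 2 of Section \ref{S3} in the first case and by Lemma \ref{L2.4}
in the second. By compactness, $\rho$ is H\"older continuous on the unit sphere.
So (a) follows from \eqref{E4.1} and Theorem \ref{T1.2} as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.4}]
The function $\rho$ is H\"older continuous on the unit sphere. In each chart,
$Q$ is the restriction to $\R^m$ of the admissible function
\[
W(z):=p^{-1}\log\Bigl(1+\sum_{l=1}^m|z_l|^p\Bigr).
\]
If a coordinate of $x_0$ vanishes, then $Q$ is not H\"older continuous of any
order $\al>p$ near $x_0$. So $x_0\in Z(w_j)$ by Step 2 of Section \ref{S3}.

Otherwise $W$ is smooth and strictly psh near $x_0$. For $x$ near $x_0$ and small
fixed $\vep,\de>0$, apply Lemma \ref{L2.1}~(b) on the ball $|z-x|<\de$ to the
function $W(z)+\vep(\de|\im z|-|z-x|^2)$. Since
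$W(x+iv)\ge Q(x)$, this gives $\Gamma(x,v)\ge c|v|$ for small $v$. Also
$|\Delta(x,u)|\le C\min\{|u|^2,\log(2+|u|)\}$, so $\Gamma(x,v)\le C|v|$ by
\eqref{E2.1}. Hence $w_j$ is flat at $x_0$, and Theorem \ref{T1.3}~(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.5}]
Fix $j$. The function $q:=1/w_j$ is convex, Lipschitz, and comparable with
$1+|x|$. Below, $x$ ranges over a compact set and $v\ne0$ is small. By the
Hahn--Banach theorem there is a real $\ell\in\PP_1$ with $\ell(x)=q(x)$ and
$|\ell|\le q$ on $\R^m$. Then $\log|\ell|$ is admissible. As $x$ is arbitrary,
$V=Q$ on $\R^m$. Put
\begin{gather*}
q_0(u):=(q-\ell)(x+u)\ge0,\qquad
\Delta^*(x,u):=q(x+u)-2q(x)+q(x-u),\\
\Pi(x,v):=|v|+\int_1^{1/|v|}\Delta^*(x,sv)\,\frac{ds}{s^2}.
\end{gather*}
Thus $\Delta^*(x,u)=q_0(u)+q_0(-u)$. We claim that
\begin{equation}\label{E4.2}
c\,\Pi(x,v)\le\Gamma(x,v)\le C\,\Pi(x,v).
\end{equation}
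We have $|\Delta(x,u)|\le C(\Delta^*(x,u)+|u|^2)$ for $|u|\le1$, and
$|\Delta(x,u)|\le C\log(2+|u|)$ for all $u$. So the upper bound follows from
\eqref{E2.1}.

For the lower bound, let $G(\tau):=\max\{|\im\tau|/4,\log|\tau|\}$ for
$|\tau|\le2$, and $G(\tau):=\log|\tau|$ otherwise. This function is subharmonic
and equals $\log^+|\tau|$ on $\R$. For a real unit vector $e$ and small $c$, the
function $\log|\ell(z)|+G(c\,e\cdot(z-x)/\ell(z))$ extends across the zeros of
$\ell$ to an admissible function. Take $e$ parallel to $\im z$. We see that, for
a small fixed $\de$, the nonnegative function $V-\log|\ell|$ is bounded away from
zero on the part of the standard box $\B(x,\de)$ where $|\im z|\ge\de/2$. So
$D:=C_3(V-\log|\ell|)$ satisfies the hypotheses of Lemma \ref{L2.2}~(c) on this
box if $C_3$ is large. At real points of the box, $D(x+u)\ge cq_0(u)$.

Let $\tau_l:=\max\{q_0(2^lv),q_0(-2^lv)\}$, and let $p_l$ be a subgradient of
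$q_0$ at a point $\pm2^lv$ where this maximum is attained. Convexity gives
\[
\tau_{l+1}\ge2\tau_l,\qquad\tau_l\le2^l|p_l\cdot v|\le\tau_{l+1},\qquad
q_0(u)\ge p_l\cdot u-\tau_{l+1}.
\]
Consider the psh function
\[
\psi(x+\zeta):=|\im\zeta|+\sum_{1\le2^l\le2/|v|}
\left|\re\sqrt{\tau_{l+1}(p_l\cdot\zeta-2\tau_{l+1})}\right|.
\]
It is at most $C$ on the box, because $|p_l|\le C$ and
$\sum\sqrt{\tau_{l+1}}\le C$. For real $\zeta=u$, the $l$th term vanishes unless
$\tau_{l+1}\le q_0(u)$, and it is at most $(\tau_{l+1}q_0(u))^{1/2}$. Hence
$\psi(x+u)\le4q_0(u)\le CD(x+u)$. For $\zeta=iv$, the $l$th term is at least
$|p_l\cdot v|/3\ge2^{-l}\tau_l/3$. Since $|\ell(x+iv)|\ge q(x)$, Lemma
\ref{L2.2}~(c) gives
\[
c\,\Pi(x,v)\le\psi(x+iv)\le CD(x+iv)\le C\,\Gamma(x,v).
\]
This proves \eqref{E4.2}.

By convexity, $\Pi(x,v)\ge|v|+\Delta^*(x,v)\log(1/|v|)$. This gives conditions
(a) and (c) of Definition \ref{D1.1}. For (b), put $v':=\mu u+\nu v$ and
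$t:=|u|+|v|$; we may assume $v'\ne0$. For $s\ge1$,
\[
\Delta^*(x+\la u,sv')\le q_0(\la u+sv')+q_0(\la u-sv')
\le\Delta^*(x,4su)+\Delta^*(x,4sv).
\]
We use this bound for $s\le1/(4t)$. For larger $s$ we use
$\Delta^*(x+\la u,sv')\le Cs|v'|$, which contributes at most
$C|v'|\log(4t/|v'|)\le Ct$ to the integral. Thus
\[
\Pi(x+\la u,v')\le C\bigl(\Pi(x,u)+\Pi(x,v)\bigr),
\]
where $\Pi(x,0):=0$. By \eqref{E4.2}, $w_j$ is flat everywhere, and Theorem
\ref{T1.3}~(a) applies.
\end{proof}

\end{document}
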